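# A short proof of the diffusion limit for random walk Metropolis in Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattingly, Pillai and Stuart proved that the stationary random walk Metropolis chain, applied to $N$-dimensional approximations of a Gaussian change of measure, converges to a Langevin diffusion in Hilbert space. We give a short, elementary proof. We build the chain from the Brownian motion that drives the diffusion, estimate one step by a symmetry argument, and apply the inequalities of Doob and Gronwall. No central limit theorem or tightness argument is used. The proof needs weaker hypotheses and also gives a rate of convergence on path space.

## 1. Introduction

### Setting

Let $H$ be a real Hilbert space with norm $\|\cdot\|$ and orthonormal basis $(e_j)_{j\ge1}$. Let $Ce_j=\lambda_j^2e_j$, with $\lambda_j>0$. We assume only the following.

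**(H)** $\operatorname{tr}C=\sum_j\lambda_j^2<\infty$, and $\Psi:H\to\mathbb R$ is bounded below and Fréchet differentiable, with globally Lipschitz gradient.

Let $\pi_0=\mathrm N(0,C)$, and let $P$ be the orthogonal projection onto the span of $e_1,\dots,e_N$. The target and its approximation are the probability measures
$$\pi=p\,\pi_0,\quad p\propto \exp(-\Psi),\qquad\qquad \pi^N=p_N\pi_0,\quad p_N\propto\exp(-\Psi\circ P).$$
Fix $\ell>0$. With $\Phi$ the standard normal distribution function, put
$$a=\sqrt2\,\ell,\qquad \sigma=a/\sqrt N,\qquad \beta=2\Phi(-a/2),\qquad h=\ell^2\beta,\qquad g(q)=1\wedge\exp q .$$
Write $|\cdot|$ for the Euclidean norm on $\mathbb R^N$, and define
$$A\xi=\sum_{j\le N}\lambda_j\xi_je_j,\qquad u(x)=\big(\langle x,e_j\rangle/\lambda_j\big)_{j\le N},\qquad V(u)=\tfrac12|u|^2+\Psi(Au).$$
Thus $A:\mathbb R^N\to H$ satisfies $Au(x)=Px$ and $AA^*=PC$. Under $\pi^N$, the vector $u(x)$ has Lebesgue density proportional to $\exp(-V)$ and is independent of $(I-P)x$.

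The *random walk Metropolis chain* starts from $x_0\sim\pi^N$ and evolves by
$$x_{k+1}=x_k+\sigma\gamma_kA\xi_k,\qquad \gamma_k=\mathbf 1\{U_k\le g(Q_k)\},\qquad Q_k=V(u(x_k))-V(u(x_k)+\sigma\xi_k).\tag{1}$$
Here $\xi_k\sim\mathrm N(0,I_N)$ and $U_k\sim\mathrm{Unif}[0,1]$ are independent of each other and of the past. By detailed balance, $x_k\sim\pi^N$ for every $k$. Let $z^N$ be the piecewise linear path that equals $x_k$ at time $t_k=k/N$.

Let $W=\sum_j\lambda_jw_je_j$, where the $w_j$ are independent standard Brownian motions, and let $z_0\sim\pi$ be independent of $W$. The limit process is the solution of
$$z(t)=z_0-h\int_0^tb(z(r))\,dr+\sqrt{2h}\,W(t),\qquad b(x)=x+C\nabla\Psi(x).\tag{2}$$
Since $b$ is Lipschitz, Picard iteration gives a unique continuous solution.

**Theorem 1.** *Assume (H) and fix $T>0$. Then $z^N$ converges weakly to $z$ in $C([0,T];H)$. In fact, under the coupling of Section 2.2, $\sup_{t\le T}\|z^N(t)-z(t)\|\to0$ in probability.*

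**Theorem 2.** *Let $\varepsilon_N=(\sum_{j>N}\lambda_j^2)^{1/2}$. Under the same hypothesis and coupling, for $N\ge2$,*
$$\mathbb E\sup_{t\le T}\|z^N(t)-z(t)\|\le K\big(N^{-1/4}\sqrt{\log N}+\varepsilon_N\big).$$

Throughout, $K$ denotes a finite constant that depends only on $\ell,T,C,\Psi$ and may change from line to line.

### Theorem 1 contains the theorem of Mattingly, Pillai and Stuart

In [MPS, Theorem 3.6] the covariance has eigenpairs $(\mu_j^2,\phi_j)$ in a Hilbert space $\mathcal H$, with $\mu_j\asymp j^{-\kappa}$. Convergence is proved in $C([0,T];\mathcal H^s)$, where $\|x\|_s^2=\sum_j j^{2s}\langle x,\phi_j\rangle^2$ and $0\le s<\kappa-\frac12$. The assumptions include that $\Psi$ is bounded below on $\mathcal H^s$ and has a bounded second derivative there.

Take $H=\mathcal H^s$, $e_j=j^{-s}\phi_j$ and $\lambda_j=j^s\mu_j$. Then (H) holds. Since $\lambda_je_j=\mu_j\phi_j$, our measures, chain and Brownian motion are those of [MPS]. So is the drift, because in either inner product the covariance applied to the gradient equals $\sum_jD\Psi(x)[\lambda_je_j]\,\lambda_je_j$. Theorem 1 therefore gives their theorem in full. In their setting, $\varepsilon_N\asymp N^{-(\kappa-s-1/2)}$.

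### Previous work

Roberts, Gelman and Gilks [RGG] proved the diffusion limit for one coordinate of an i.i.d. product target.

The Hilbert space theorem is due to [MPS]. That proof estimates the one-step drift and covariance coordinate by coordinate, in thirteen lemmas that include Wasserstein and Kolmogorov bounds for normal approximation. It then applies a Hilbert space martingale invariance principle. A further argument shows that the limiting noise is independent of the initial state.

The same drift–martingale method was developed for the Langevin algorithm by Pillai, Stuart and Thiéry [PST], and for random walk Metropolis out of stationarity by Kuntz, Ottobre and Stuart [KOS]. It is the only method I know to have been used for this theorem.

Other approaches address different statements. Dirichlet forms have been used for product targets [ZBK] and for dependent targets on graphs [N]. The recent simple treatment in [DSZ] concerns acceptance rates and jump distances for product targets.

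### What is new

The main contribution is the proof. To leading order, acceptance depends only on the component of the proposal along $\nabla V$. We generate that component separately. The approximate acceptance decisions are then i.i.d. coins, independent of the remaining Gaussian noise, and the noise they select is *exactly* a Brownian motion read on a binomial clock. This removes the covariance computation, the normal approximation bounds, the invariance principle and the separate independence argument.

There are two by-products. Hypothesis (H) requires neither power-law eigenvalues nor a second derivative. The rate in Theorem 2 is, to my knowledge, new.

Several ingredients are borrowed. Formula (7) below is the "gradient common random numbers" construction of Papp and Sherlock [PS], who use it to couple two Metropolis chains. Here it couples a chain to its diffusion limit. The Taylor expansion of $Q_k$, the bound $\pi^N\le K\pi_0$, and the comparison with an Euler scheme through Gronwall's inequality all appear in [MPS]. No result from these papers is assumed.

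## 2. Proof of Theorem 1

We may assume that $T$ is an integer. Put $n=NT$. For a real or $H$-valued random variable, $\|\cdot\|_q$ denotes the $L^q$ norm.

### 2.1 Preliminaries

By bounded convergence, $\int\exp(-\Psi\circ P)\,d\pi_0\to\int\exp(-\Psi)\,d\pi_0>0$. Hence $p_N\le K$ and $p_N\to p$ in $L^1(\pi_0)$. In particular, by stationarity,
$$\mathbb Ef(x_k)\le K\int f\,d\pi_0\qquad\text{for all measurable } f\ge0.\tag{3}$$

Write the gradient of $V$ in polar form:
$$\nabla V(u(x))=u(x)+A^*\nabla\Psi(Px)=\sqrt N\,\rho(x)\,v(x),\qquad \rho(x)\ge0,\quad |v(x)|=1 .$$
If $\rho(x)=0$, let $v(x)$ be the first coordinate vector. Applying $A$ gives
$$\sqrt N\,\rho(x)\,Av(x)=Pb(Px)=:b_N(x).\tag{4}$$
The norms of $\nabla\Psi(Px)$, $b(x)$ and $b_N(x)$ are at most $K(1+\|x\|)$, and $b_N\to b$ pointwise.

Finally, let $Z\sim\mathrm N(0,1)$ and $G=-aZ-a^2/2$. Then
$$\mathbb E\,g(G)=\beta,\qquad \mathbb E[Zg(G)]=-a\beta/2=-h/a.\tag{5}$$
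Indeed, if $\varphi$ is the standard normal density, then $\varphi(y)g(-ay-a^2/2)=\min\{\varphi(y),\varphi(y+a)\}$. This function is symmetric about $-a/2$ and has integral $2\Phi(-a/2)$.

### 2.2 The coupling

Take the following mutually independent objects:

- a maximal coupling $(x_0,z_0)$ of $\pi^N$ and $\pi$, so that $\mathbb P(x_0\ne z_0)=\frac12\int|p_N-p|\,d\pi_0$;
- the Brownian motion $W$;
- variables $Z_k\sim\mathrm N(0,1)$, $U_k\sim\mathrm{Unif}[0,1]$ and $\tilde\eta_k\sim\mathrm N(0,I_N)$, for $k\ge0$.

Define $z$ by (2). Define coins $\theta_k$ and a clock $\tau_k$ by
$$G_k=-aZ_k-a^2/2,\qquad \theta_k=\mathbf 1\{U_k\le g(G_k)\},\qquad \tau_k=\frac1{\beta N}\sum_{i<k}\theta_i .$$
By (5), the coins are i.i.d. Bernoulli$(\beta)$. Set
$$\eta_k=\begin{cases}\sqrt{\beta N}\,\big(w_j(\tau_{k+1})-w_j(\tau_k)\big)_{j\le N}&\text{if }\theta_k=1,\\ \tilde\eta_k&\text{if }\theta_k=0.\end{cases}$$
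Since $\sigma\sqrt{\beta N}=\sqrt{2h}$, telescoping gives
$$\sigma\sum_{i<k}\theta_iA\eta_i=\sqrt{2h}\,PW(\tau_k).\tag{6}$$

Conditionally on $x_0$ and all the pairs $(Z_k,U_k)$, the Brownian increments used above are taken over fixed, non-overlapping intervals of length $1/(\beta N)$. So the $\eta_k$ are conditionally i.i.d. $\mathrm N(0,I_N)$. It follows that $x_0$ and all the variables $Z_k,U_k,\eta_k$ are mutually independent.

Let $\mathcal F_k$ be generated by $x_0$ and $(Z_i,U_i,\eta_i)_{i<k}$, and write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$. Run the recursion (1) with
$$\xi_k=Z_kv_k+\big(\eta_k-(\eta_k\cdot v_k)v_k\big),\qquad v_k=v(x_k).\tag{7}$$
Given $\mathcal F_k$, the unit vector $v_k$ is fixed. The two terms in (7) are then independent standard Gaussians on its span and on its orthogonal complement. Thus $\xi_k\sim\mathrm N(0,I_N)$, independently of $\mathcal F_k$ and $U_k$, and $(x_k)$ is exactly the Metropolis chain.

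### 2.3 One step

**Lemma.** *The error*
$$D_k=x_{k+1}-x_k+\frac hN\,b_N(x_k)-\sigma\theta_kA\eta_k$$
*satisfies $\mathbb E\|\mathbb E_kD_k\|\le KN^{-3/2}$ and $\mathbb E\|D_k\|^2\le KN^{-3/2}$.*

*Proof.* Drop the index $k$ from the random variables, and write $\rho=\rho(x)$. We use that $g$ is 1-Lipschitz with values in $[0,1]$, that $Z$ is independent of $x$, and that $\mathbb E\|A\xi\|^4\le3(\operatorname{tr}C)^2$. Put
$$R=-a\rho Z-\tfrac12\sigma^2|\xi|^2 .$$

*Four estimates.* We first show that
$$\|Q-R\|_2\le \frac KN,\qquad \|\rho-1\|_2+\|R-G\|_2+\|Av\|_2\le \frac K{\sqrt N}.\tag{8}$$
Since $\sigma\nabla V(u(x))\cdot\xi=a\rho Z$ and $\nabla\Psi$ is Lipschitz,
$$|Q-R|=\big|\Psi(Px+\sigma A\xi)-\Psi(Px)-\langle\nabla\Psi(Px),\sigma A\xi\rangle\big|\le K\sigma^2\|A\xi\|^2 .$$
This gives the first bound. The other three follow, in order, from
$$\begin{aligned}
|\rho-1|&\le\big|\,|u(x)|^2/N-1\big|+K(1+\|x\|)/\sqrt N,\\
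R-G&=a(1-\rho)Z+\tfrac12a^2\big(1-|\xi|^2/N\big),\\
Av&=b_N(x)/\sqrt N+(1-\rho)Av .
\end{aligned}$$
The first line uses the triangle inequality and $|r-1|\le|r^2-1|$ for $r\ge0$. The third is (4), and on its right side we use $\|Av\|\le K$. To take $L^2$ norms, use (3), the fact that $u(x)\sim\mathrm N(0,I_N)$ under $\pi_0$, and $\operatorname{Var}(\chi_N^2/N)=2/N$.

*The mean.* By independence, $\mathbb E_k[\theta\eta]=0$ and $\mathbb E_k[\gamma\xi]=\mathbb E_k[g(Q)\xi]$. The symmetry $\eta\mapsto-\eta$ preserves $Z$ and $|\xi|$, hence $R$, and changes the sign of $\xi-Zv$. Therefore
$$\mathbb E_k[g(R)\xi]=\mathbb E_k[g(R)Z]\,v .$$
By (4) and (5), $\frac hNb_N(x)=-\sigma\rho\,\mathbb E_k[g(G)Z]\,Av$. Together these identities give
$$\mathbb E_kD=\sigma\,\mathbb E_k\big[(g(Q)-g(R))A\xi\big]+\sigma\,\mathbb E_k\big[(g(R)-\rho g(G))\,Z\,Av\big].$$
Since $\|Z\,Av\|_2=\|Av\|_2$, Cauchy–Schwarz and (8) yield
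$$\mathbb E\|\mathbb E_kD\|\le\sigma\|Q-R\|_2\|A\xi\|_2+\sigma\big(\|R-G\|_2+\|\rho-1\|_2\big)\|Av\|_2\le KN^{-3/2}.$$

*The second moment.* By (7),
$$D=\sigma(\gamma-\theta)A\xi+\sigma\theta\,(Z-\eta\cdot v)Av+\frac hNb_N(x).$$
The last two terms have second moments at most $KN^{-2}$, by (8) and (3); note that $Z-\eta\cdot v\sim\mathrm N(0,2)$ given $x$. Averaging $(\gamma-\theta)^2$ over $U$ gives $|g(Q)-g(G)|\le|Q-G|$. So the second moment of the first term is at most
$$\sigma^2\,\mathbb E\big[|Q-G|\,\|A\xi\|^2\big]\le\sigma^2\|Q-G\|_2\|A\xi\|_4^2\le KN^{-3/2}.\qquad\square$$

### 2.4 Summing the steps

By (6) and the definition of $D_k$,
$$x_k=x_0-\frac hN\sum_{i<k}b_N(x_i)+\sqrt{2h}\,PW(\tau_k)+\sum_{i<k}D_i .$$
Subtract (2) at time $t_k$, and put $d_k=\|x_k-z(t_k)\|$. Since $b$ is Lipschitz,
$$d_k\le\frac KN\sum_{i<k}d_i+K(J_1+\dots+J_5)\qquad(k\le n),$$
where
$$J_1=\|x_0-z_0\|,\qquad J_2=\frac1N\sum_{i<n}\|b_N(x_i)-b(x_i)\|,\qquad J_3=\max_{k\le n}\Big\|\sum_{i<k}D_i\Big\|,$$
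$$J_4=\max_{k\le n}\|PW(\tau_k)-W(t_k)\|,\qquad J_5=\max_{k<n}\ \sup_{r,t\in[t_k,t_{k+1}]}\|z(t)-z(r)\| .$$
Linear interpolation gives $\sup_{t\le T}\|z^N(t)-z(t)\|\le\max_{k\le n}d_k+J_5$. Hence, by the discrete Gronwall inequality,
$$\sup_{t\le T}\|z^N(t)-z(t)\|\le K(J_1+\dots+J_5).\tag{9}$$
Each of the five terms tends to zero in probability.

1. $\mathbb P(J_1\neq0)\to0$, because $p_N\to p$ in $L^1(\pi_0)$.

2. By (3) and dominated convergence, $\mathbb EJ_2\le K\int\|b_N-b\|\,d\pi_0\to0$.

3. The variables $D_i-\mathbb E_iD_i$ are martingale differences, so they are orthogonal in $L^2$. Doob's inequality and the Lemma give
$$\mathbb EJ_3\le\sum_{i<n}\mathbb E\|\mathbb E_iD_i\|+2\Big(\sum_{i<n}\mathbb E\|D_i\|^2\Big)^{1/2}\le KN^{-1/4}.$$

4. We have
$$J_4\le\max_{k\le n}\|W(\tau_k)-W(t_k)\|+\sup_{t\le T}\|(I-P)W(t)\|.\tag{10}$$
Let $\Delta=\max_{k\le n}|\tau_k-t_k|$. Doob's inequality for the centred coins gives $\mathbb E\Delta^2\le K/N$. The first term in (10) therefore tends to zero in probability, by uniform continuity of $W$ on $[0,T+1]$. The second has mean at most $2\sqrt T\,\varepsilon_N\to0$, again by Doob's inequality.

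5. $J_5\to0$ because $z$, whose law does not depend on $N$, is uniformly continuous on $[0,T]$.

This proves Theorem 1. $\blacksquare$

## 3. Proof of Theorem 2

We take expectations in (9). The term $J_3$ has already been bounded. Note that $\int\|(I-P)x\|^2\,d\pi_0=\varepsilon_N^2$.

**The term $J_1$.** Since $\Psi$ is bounded below and its gradient grows at most linearly,
$$|\exp(-\Psi(x))-\exp(-\Psi(Px))|\le K(1+\|x\|)\,\|(I-P)x\| .$$
The normalizing constants of $p$ and $p_N$ thus differ by at most $K\varepsilon_N$. They are bounded away from zero, so
$$|p_N(x)-p(x)|\le K(1+\|x\|)\|(I-P)x\|+K\varepsilon_N .$$
In the maximal coupling, the laws of $x_0$ and $z_0$ restricted to $\{x_0\ne z_0\}$ are $(p_N-p)^+\pi_0$ and $(p-p_N)^+\pi_0$. By Cauchy–Schwarz,
$$\mathbb EJ_1\le\int\|x\|\,|p_N-p|\,d\pi_0\le K\varepsilon_N .$$

**The term $J_2$.** We have
$$b(x)-b_N(x)=b(x)-b(Px)+(I-P)C\nabla\Psi(Px).$$
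The map $b$ is Lipschitz, and $(I-P)C$ has operator norm at most $\varepsilon_N^2\le K\varepsilon_N$. By (3), $\mathbb EJ_2\le K\varepsilon_N$.

**The terms $J_4$ and $J_5$.** Put $q=2+\log n$. A standard normal variable has $L^q$ norm at most $\sqrt q$. Minkowski's inequality in $L^{q/2}$, applied to the sum of squared coordinates, therefore gives
$$\|W(t)-W(r)\|_q\le\big(q\,|t-r|\operatorname{tr}C\big)^{1/2}.\tag{11}$$
Also $n^{1/q}\le3$, so any nonnegative random variables $Y_1,\dots,Y_n$ satisfy
$$\mathbb E\max_kY_k\le\Big(\sum_k\mathbb EY_k^q\Big)^{1/q}\le3\max_k\|Y_k\|_q.\tag{12}$$

The clock is independent of $W$. Conditionally on the clock, apply (11) and (12) to $Y_k=\|W(\tau_k)-W(t_k)\|$. With (10) and $\mathbb E\Delta^2\le K/N$, this gives
$$\mathbb EJ_4\le K\sqrt q\;\mathbb E\sqrt\Delta+K\varepsilon_N\le K\big(N^{-1/4}\sqrt{\log N}+\varepsilon_N\big).$$

Next take $Y_k=\sup_{t\in[t_{k-1},t_k]}\|W(t)-W(t_{k-1})\|$. Doob's $L^q$ inequality and (11) give $\|Y_k\|_q\le K\sqrt{q/N}$. Gronwall's inequality applied to (2) gives $\mathbb E\sup_{t\le T}\|z(t)\|\le K$. Hence, by (2) and (12),
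$$\mathbb EJ_5\le K/N+K\,\mathbb E\max_kY_k\le K\sqrt{(\log N)/N}.$$

Inserting these bounds in (9) proves Theorem 2. $\blacksquare$
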